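\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Sharp conditions on the exponent for the regularity of\\ $p(\cdot)$-harmonic functions and differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular a variable exponent must be for solutions of the $p(x)$-Laplace equation to be continuous. At a point where $p=p_0<n$, the critical modulus of continuity is $p_0\log\log\log(1/r)/\log(1/r)$, up to an error $O(1/\log(1/r))$. The discontinuous minimizers that show this have no Lavrentiev gap. We also prove that the log-H\"older modulus cannot be replaced by any weaker one in the Meyers and H\"older estimates. Finally, we find all degrees and exponents for which log-H\"older continuity of $p$ forces the potentials of solutions to the $p(x)$-Laplace system for forms to be continuous.
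\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open and let $p:\Omega\to(1,\infty)$ be continuous, with modulus of continuity $\Theta_p$. We study real $k$-forms $\omega$, $1\le k\le n-1$, that solve
\begin{equation}\label{sys}
d^*\bigl(|\omega|^{p(x)-2}\omega\bigr)=d^*F,\qquad d\omega=0 .
\end{equation}
For $k=1$, $F=0$ and $\omega=du$ this is the equation
\begin{equation}\label{eq}
\Delta_{p(\cdot)}u:=\Div\bigl(|\nabla u|^{p(x)-2}\nabla u\bigr)=0 .
\end{equation}
Most of the regularity theory rests on the log-H\"older condition
\begin{equation}\label{log}
\limsup_{r\to0}\Theta_p(r)\log(1/r)<\infty .
\end{equation}
Under \eqref{log}, solutions of \eqref{eq} have gradients with higher integrability (Zhikov \cite{Z97}) and are H\"older continuous (Alkhutov \cite{Al}, Fan and Zhao \cite{FZ}). If the limit in \eqref{log} is zero, every H\"older exponent below one is admissible (Acerbi and Mingione \cite{AM}). Balci, Sil and Surnachev \cite{BSS} recently carried the first and the third of these theorems over to forms.

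This leaves two questions. How much continuity of the exponent does each kind of regularity require? And does the second theorem, which is the De Giorgi--Nash theorem of the subject, hold for forms? Our answer to the first question is as follows.

\begin{enumerate}
\item Let $p(x_0)=p_0<n$. There is $C_*=C_*(n,p_0)$ such that all solutions of \eqref{eq} are continuous at $x_0$ if
\[
\Theta_p(r)\le\frac{p_0\log\log\log(1/r)-C_*}{\log(1/r)}\qquad\text{for small }r .
\]
With $+C_*$ in place of $-C_*$ the statement is false, for every $n\ge2$ and every $p_0\in(1,n)$.
\item If $p(x_0)=n$, the bound $\Theta_p(r)\le\kappa\log\log(1/r)/\log(1/r)$ implies continuity at $x_0$ when $\kappa<n$, and does not when $\kappa>n$.
\item For every concave modulus weaker than the one in \eqref{log}, both H\"older continuity and higher integrability fail. The latter fails in every degree.
\end{enumerate}

These are Theorems \ref{T:main}, \ref{T:n} and \ref{T:log}. If $p(x_0)>n$, continuity follows from Morrey's embedding, so all values of $p(x_0)$ are covered.

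For the second question, write $\omega=du$ and consider the second-order system in the Coulomb gauge,
\begin{equation}\label{sys2}
d^*\bigl(|du|^{p(x)-2}du\bigr)=d^*F,\qquad d^*u=0 ,
\end{equation}
with a log-H\"older exponent and a H\"older continuous $F$. Put $p_0=p(x_0)$.

\begin{enumerate}
\item All solutions of all such systems are bounded near $x_0$ if and only if
\[
k=1,\qquad\text{or}\qquad k=n-1\ \text{ and }\ p_0\ge2,\qquad\text{or}\qquad p_0\ge n .
\]
In these cases they are H\"older continuous.
\item If $2\le k\le n-2$, then $|\omega|$ can be comparable to $|x-x_0|^{-\beta}$ with $\beta$ arbitrarily close to $n/p_0$. This is the limit imposed by finite energy.
\end{enumerate}

See Theorems \ref{T:class} and \ref{T:forms}. In particular, the vanishing log-H\"older condition in the Morrey bounds of \cite{BSS} cannot be replaced by \eqref{log}. For the $p(x)$-curl system in $\R^3$, which is the case $n=3$, $k=2$, the magnetic field is H\"older continuous near points where $p\ge2$. It can be unbounded near points where $p<2$, even if $F=0$.

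The triple logarithm first appeared in the work of Alkhutov and Krasheninnikova \cite{AK}, who proved continuity when it carries a small factor depending on the dimension. Related sufficient conditions are in \cite{AS,SV}. To our knowledge, the earlier discontinuous minimizers with continuous exponents all come from the Lavrentiev phenomenon \cite{Z95,Ha,BDS}. Such examples need a modulus of order $\log\log(1/r)/\log(1/r)$, by Zhikov's density theorem \cite{Z04}. We close the gap between the double and the triple logarithm and find the leading constant. For the maximal operator, the optimality of the log-H\"older modulus is due to Pick and R\r{u}\v{z}i\v{c}ka \cite{PR}.

The three logarithms arise as follows. Where $|\nabla u|$ is about $1/r$, the exponent acts as a scalar coefficient with contrast $\Lambda=r^{-\Theta_p(r)}$. One dyadic step removes a fraction $\exp(-C\Lambda^{1/p_0})$ of the oscillation, and continuity follows if these fractions have a divergent sum. For linear equations this rate is that of Bombieri and Giusti \cite{BG}. Guerra \cite{Gu} recently showed that it is optimal for $n\ge3$, using anisotropic coefficients, and his theorem suggested that the triple logarithm could be sharp. We need an example for every $p_0<n$ whose coefficient is scalar, has optimal contrast, and does not oscillate too fast. We build it from thin spiral layers.

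The examples of higher degree use the symmetric geometry of \cite{PS,BS}, homogeneous fields in the spirit of De Giorgi's example \cite{DG}, and laminates of high contrast as in \cite{MC}.

We do not determine the best additive constant $C_*$ or treat the endpoint $\kappa=n$. Our unbounded solutions of \eqref{sys2} have $F=0$ when $p_0<n-k+1$, and a H\"older continuous $F$ otherwise.

Section \ref{S2} fixes notation. Section \ref{S3} defines solutions and collects the facts about them that we use. The main results are proved in Section \ref{S4} and applied to \eqref{sys2} in Section \ref{S5}. The Appendix constructs the laminates for forms.

\section{Preliminaries}\label{S2}

\subsection{Notation}

The point $x_0$ is always the origin. Balls $B_r$ are centered there, and $B_r^+=B_r\cap\{x_n>0\}$. We write
\[
r=|x|,\qquad t=\log(1/r),\qquad \theta=\arccos(|x_n|/|x|)\in[0,\pi/2].
\]
For a function of $(t,\theta)$ we put $D=(\partial_t,\partial_\theta)$, so that $|\nabla v|=e^t|Dv|$. Suprema, infima and oscillations are essential ones. We write $f\asymp g$ if $f/g$ lies between two positive constants.

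The metric is Euclidean, $\xi\cdot\eta$ is the scalar product of forms, and $d^*=-\sum_je_j\ip\partial_j$. A form is homogeneous of degree $s$ if its coefficients are. Our $k$ is the degree of $\omega$, which is called $k+1$ in \cite{BSS}.

\subsection{Variable exponents}

The space $L^{p(\cdot)}$ is defined by $\int|f|^{p(x)}dx<\infty$, and $W^{1,p(\cdot)}$ is the corresponding Sobolev space. A \emph{concave modulus} is a continuous, concave, nondecreasing function $\Theta$ with $\Theta(0)=0$. The exponents we construct are singular only at the origin, and the next lemma gives their moduli.

\begin{lemma}\label{L:mod}
Let $p$ be continuous near the origin and locally Lipschitz away from it. The following hold on a sufficiently small ball.
\begin{enumerate}
\item[(a)] Suppose that $\osc_{B_r}p\le\ell(t)/t$ and $|\nabla p|\le t^C/r$, where $\ell$ is nondecreasing and $0\le\ell(t)\le C\log t$. Then $|p(x)-p(y)|\le(\ell(s)+1)/s$, where $s=\log(1/|x-y|)$.
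\item[(b)] If $|p-p(0)|\le C/t$ and $|\nabla p|\le r^{-C}$, then $p$ satisfies \eqref{log}.
\item[(c)] If $|p-p(0)|+r|\nabla p|\le C\Theta(r)$ for a concave modulus $\Theta$, then $\Theta_p=O(\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\ge1$, $d=|x-y|=e^{-s}$ and $\rho\ge d$. Either both points lie in $B_{2\rho}$, or the segment joining them avoids $B_\rho$. In the first case we use the oscillation bound and in the second the gradient bound.

For (a) take $\rho=ds^{C+1}$. The two bounds are $\ell(s)/(s-O(\log s))\le(\ell(s)+1)/s$ and $1/s$. For (b) take $\rho=d^{1/(2C)}$, which gives $O(1/s)$ and $d^{1/2}$. For (c) take $\rho=d$ and use that $\Theta(r)/r$ is nonincreasing.
\end{proof}

\section{The $p(\cdot)$-Laplacian for functions and forms}\label{S3}

\begin{definition}
A solution of \eqref{sys} is a form $\omega\in L^{p(\cdot)}_{\rm loc}$ that satisfies the system in distributions. A solution of \eqref{sys2} is a co-closed form $u\in L^1_{\rm loc}$ such that $du$ solves \eqref{sys}. A function $u\in W^{1,p(\cdot)}_{\rm loc}$ is \emph{$p(\cdot)$-harmonic} if
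\[
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=0
\]
for all compactly supported $\varphi\in W^{1,p(\cdot)}$. Equivalently, $u$ is a local minimizer of $I[u]=\int p^{-1}|\nabla u|^p\,dx$.
\end{definition}

We use the following known results.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item[(a)] {\rm\cite{FZ}} If $p$ is continuous, then $p(\cdot)$-harmonic functions are locally bounded.
\item[(b)] {\rm\cite{Al,FZ}} Let $p$ satisfy \eqref{log}. Let $A$ be a Carath\'eodory field with $A(x,\xi)\cdot\xi\ge c|\xi|^{p(x)}-C$ and $|A(x,\xi)|\le C(1+|\xi|)^{p(x)-1}$, where $c>0$. Then weak solutions $u\in W^{1,p(\cdot)}_{\rm loc}$ of $\Div A(x,\nabla u)=0$ are locally H\"older continuous.
\item[(c)] {\rm\cite[Theorem 4.1]{BSS}} If $p$ satisfies \eqref{log} and $F$ is bounded, then every solution of \eqref{sys} has the \emph{Meyers property}: near each point, $|\omega|^{(1+\delta)p}$ is integrable for some $\delta>0$.
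\end{enumerate}
\end{theorem}

Most of our scalar examples come from subsolutions, by comparison.

\begin{proposition}\label{P:comp}
Let $p:\overline{B_R}\to(1,n]$ be continuous, even in $x_n$, and locally Lipschitz away from the origin. Then smooth functions are dense in $W^{1,p(\cdot)}(B_R)$.

Suppose moreover that $w$ is smooth on $\overline{B_R^+}\setminus\{0\}$, has no critical points, is bounded above, and satisfies
\[
\nabla w\in L^{p(\cdot)}(B_R^+),\qquad \Delta_{p(\cdot)}w\ge0\ \text{ in }B_R^+,\qquad w\le0\ \text{ on }\{x_n=0\}.
\]
Then there is a bounded $p(\cdot)$-harmonic function $u$ in $B_R$, odd in $x_n$, with $u\ge w$ in $B_R^+$.
\end{proposition}

\begin{proof}
Choose Lipschitz functions $0\le\zeta_j\le1$ that vanish near the origin, with $\zeta_j\to1$ a.e.\ and $\nabla\zeta_j\to0$ in $L^n$. Then $\nabla\zeta_j\to0$ in $L^{p(\cdot)}$. To prove density, truncate a given function and multiply it by $\zeta_j$. The product is supported where $p$ is Lipschitz, so the usual smoothing applies.

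Let $u$ minimize $I$ among the functions in $W^{1,p(\cdot)}(B_R)$ whose trace is the odd extension of $w_+$. It is bounded by truncation and odd by uniqueness. The function $\varphi=(w-u)_+$ on $B_R^+$ is bounded, and $\zeta_j\varphi$ has zero trace. Test the equation for $u$ and the inequality for $w$ with $\zeta_j\varphi$, subtract, and let $j\to\infty$. This gives
\[
\int_{\{w>u\}}\bigl(|\nabla w|^{p-2}\nabla w-|\nabla u|^{p-2}\nabla u\bigr)\cdot\nabla(w-u)\,dx\le0 .
\]
By strict monotonicity $\nabla\varphi=0$, and so $\varphi=0$.
\end{proof}

\section{Regularity and its failure}\label{S4}

\subsection{A criterion for continuity}

Put $p_0=p(0)$, $\vartheta(r)=\osc_{B_r}p$ and $\Lambda(r)=r^{-\vartheta(r)}$.

\begin{theorem}\label{T:crit}
There is $C_0=C_0(n,p_0)$ such that, if
\begin{equation}\label{crit}
\int_0\exp\bigl(-C_0\Lambda(r)^{1/p_0}\bigr)\frac{dr}r=\infty ,
\end{equation}
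then every $p(\cdot)$-harmonic function $u$ is continuous at the origin.
\end{theorem}

\begin{proof}
Let $r$ be small, let $q$ and $P$ be the infimum and supremum of $p$ on $B_r$, and put $\Lambda=\Lambda(r)$. We may assume that $(1+p_0)/2\le q\le P\le2q$. The constants below depend only on $n$ and $p_0$.

Let $\mathcal O(r)=\osc_{B_r}u$ and $\ell_0=(\mathcal O(r)+r)/2$. One of the two solutions $u-\inf_{B_r}u+r$ and $\sup_{B_r}u-u+r$ is at least $\ell_0$ on half of $B_{r/2}$. Call it $U$. Then $r\le U\le2\ell_0$ in $B_r$. Since $u$ is bounded and $\vartheta(r)\to0$, the weight $W=(r/U)^{P-p}$ satisfies $1/(2\Lambda)\le W\le1$ for small $r$.

Let $\ell>0$, and let $0\le\eta\le1$ be Lipschitz and vanish outside $B_r$. Testing with $r^P\eta^P(U^{1-P}-\ell^{1-P})_+$ gives
\[
(P-1)\int_{\{U<\ell\}}W\eta^P|r\nabla\log U|^p\le P\int_{\{U<\ell\}}W\eta^{P-1}|r\nabla\log U|^{p-1}|r\nabla\eta| .
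\]
Since $(P-1)p/(p-1)\ge P$, Young's inequality yields
\begin{equation}\label{cacc}
\int_{\{U<\ell\}}\eta^P|r\nabla\log U|^p\le C\Lambda\int_{\{U<\ell\}}|r\nabla\eta|^p .
\end{equation}

The right side contains no power of $U$, so we can remove $\Lambda$ by a normalization. Set
\[
H(x)=\Lambda^{-1/q}\log\frac{\ell_0}{U(rx)},\qquad A(j,\rho)=B_\rho\cap\{H>j\}.
\]
From \eqref{cacc} and $z^q\le1+z^p$ we obtain, for $1/2\le\rho<\rho'\le1$,
\[
\int_{A(j,\rho)}|\nabla H|^q\le C(\rho'-\rho)^{-P}|A(j,\rho')| .
\]
For $j\ge0$ the function $(H-j)_+$ vanishes on half of $B_{1/2}$. The Sobolev--Poincar\'e and H\"older inequalities therefore give, for $j'>j\ge0$,
\[
(j'-j)|A(j',\rho)|^{1-1/n}\le C\int_{A(j,\rho)}|\nabla H|\le C(\rho'-\rho)^{-2}|A(j,\rho')| .
\]
Hence the numbers $Y_i=|A(J-2^{-i}J,\frac12+2^{-i-1})|$ satisfy $Y_{i+1}\le(C8^iY_i/J)^{n/(n-1)}$ and $Y_0\le|B_1|$. They tend to zero if $J=J(n,p_0)$ is large. Thus $H\le J$ in $B_{1/2}$, which implies
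\begin{equation}\label{decay}
\mathcal O(r/2)\le\Bigl(1-\tfrac12\exp(-J\Lambda^{1/q})\Bigr)\bigl(\mathcal O(r)+r\bigr).
\end{equation}

Take $C_0=4J$ and $r_i=2^{-i}$. For large $i$ and $r_i\le r\le2r_i$ we have $\Lambda(r_i)\le2\Lambda(r)$. So \eqref{crit} implies $\sum_i\exp(-2J\Lambda(r_i)^{1/p_0})=\infty$. The terms with $\Lambda(r_i)>(\log(1/r_i))^{p_0}$ have a finite sum. Along the other indices $\vartheta\log\Lambda\to0$, so eventually $\Lambda^{1/q}\le2\Lambda^{1/p_0}$. Therefore the exponentials in \eqref{decay} have a divergent sum over the radii $r_i$. Since $\sum r_i<\infty$, it follows that $\mathcal O(r_i)\to0$.
\end{proof}

\subsection{The critical modulus for $p_0<n$}

\begin{theorem}\label{T:main}
Let $1<p_0<n$. There is $C_*=C_*(n,p_0)>0$ such that the functions
\[
\Theta_\pm(r)=\frac{p_0\log\log\log(1/r)\pm C_*}{\log(1/r)}
\]
have the following properties.
\begin{enumerate}
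\item[(i)] If $p(0)=p_0$ and $\Theta_p(r)\le\Theta_-(r)$ for small $r$, then every $p(\cdot)$-harmonic function is continuous at the origin.
\item[(ii)] On some ball $B_R$ there are an exponent with $p(0)=p_0$ and $\Theta_p\le\Theta_+$, and a bounded $p(\cdot)$-harmonic function $u$ with $\osc_{B_r}u\ge2$ for all $r\le R$. Smooth functions are dense in $W^{1,p(\cdot)}(B_R)$.
\end{enumerate}
\end{theorem}

The main step is a barrier for the constant exponent $p_0$ with a scalar coefficient.

\begin{proposition}\label{P: barrier}
Let $1<p_0<n$. For small $R$ there are functions $a,w$ of $(t,\theta)$, smooth on $\overline{B_R^+}\setminus\{0\}$, such that
\begin{gather}
\Div\bigl(a|\nabla w|^{p_0-2}\nabla w\bigr)\ge0,\qquad C^{-1}(\log t)^{-p_0}\le a\le C,\label{b1}\\
w\le2,\qquad w<0\ \text{ for }\theta=\pi/2,\qquad w>1\ \text{ for }\theta\le1/(2\log t),\label{b2}\\
|Dw|^{-1}+|Dw|+|D^2w|+|Da|\le t^C.\label{b3}
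\end{gather}
\end{proposition}

\begin{proof}
All estimates are for sufficiently large $t$. For a field $Z=(Z_1,Z_2)$ in the $(t,\theta)$ plane put
\[
\cL Z=\partial_tZ_1-(n-p_0)Z_1+\partial_\theta Z_2+(n-2)Z_2\cot\theta .
\]
In spherical coordinates,
\begin{equation}\label{polar}
\Div(r^{2-p_0}\lambda\nabla v)=r^{-p_0}\cL(\lambda Dv).
\end{equation}
We shall find $\lambda>0$ and $v$ with $\cL(\lambda Dv)\le0$, and set
\[
w=1-v,\qquad a=\lambda|Dv|^{2-p_0}.
\]
Then the differential inequality in \eqref{b1} follows from \eqref{polar}.

\emph{Step 1. The layers and the averaged barrier.} Fix a smooth nondecreasing function $g$ with $g(z)=0$ for $z\le1$ and $g(z)=e^z$ for $z\ge2$. With a small constant $c>0$ to be chosen, put
\begin{gather*}
M=2\log t,\qquad\varepsilon=\frac cM,\qquad\gamma=g'(M\theta),\qquad S=1+\varepsilon^2\gamma,\qquad b=\frac S{t^2},\\
V=-\frac1t+\frac{c\,g(M\theta)}{M^2t^2}.
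\end{gather*}
Then $DV=t^{-2}(1+\mathcal R,\,\varepsilon\gamma)$, where $\mathcal R$ comes from the second term of $V$. Since $g$ and each of its derivatives are bounded by $C(1+g')$,
\begin{equation}\label{R}
|\mathcal R|+|\partial_t\mathcal R|+M^{-1}|\partial_\theta\mathcal R|\le\frac{C(1+\gamma)}{M^2t}=O(S/t).
\end{equation}
The layers will have tangent $T=(1,\varepsilon)$ and normal $N=(-\varepsilon,1)$.

Fix a smooth $1$-periodic function $h(y)$ with mean zero and $|h|\le1$, equal to $-1$ on a quarter of the period. A bar denotes the mean in $y$. Define $\delta\in[0,1)$, the profile $\mu$, its harmonic mean $\rho$, and $\lambda$ by
\[
1-\delta=\frac S{1+\gamma},\qquad\mu=1+\delta h(y),\qquad\rho=\bigl(\overline{\mu^{-1}}\bigr)^{-1},\qquad\lambda=b^{p_0-2}\mu .
\]
We have
\begin{equation}\label{mu}
\max\Bigl\{\varepsilon^2,\frac1{1+\gamma}\Bigr\}\le1-\delta\le\mu\le2,\qquad1\le\frac\rho{1-\delta}\le4,\qquad\Bigl|\frac{d\log\rho}{d\delta}\Bigr|\le\frac1{1-\delta}.
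\end{equation}

Let $\chi_1(t,\theta,y)$ be the periodic function with mean zero such that
\[
\partial_y\chi_1=\Bigl(\frac\rho\mu-1\Bigr)\frac{DV\cdot N}{|N|^2}.
\]
Since $DV\cdot T=t^{-2}(S+\mathcal R)$ and $DV\cdot N=t^{-2}\varepsilon(\gamma-1-\mathcal R)$, we find
\begin{equation}\label{G0}
G_0:=DV+N\partial_y\chi_1=\frac b{1+\varepsilon^2}\Bigl(XT+\frac{\varepsilon Y}\mu N\Bigr),
\end{equation}
where
\[
X=1+\frac{\mathcal R}S,\qquad Y=\frac\rho{1-\delta}\cdot\frac{\gamma-1-\mathcal R}{1+\gamma}.
\]
In particular, $\lambda G_0\cdot N$ does not depend on $y$. The mean flux is
\[
Z:=\overline{\lambda G_0}=\frac{b^{p_0-1}}{1+\varepsilon^2}\bigl(X-\varepsilon^2Y,\ \varepsilon(X+Y)\bigr).
\]
Where $M\theta\le1$ we have $\mu=X=1$ and $Y=-1$. So $\chi_1=0$ and $Z_2=0$ there.

Let $C_1$ denote constants independent of $c$. The $\theta$-derivatives of $\log S$ and $\log(1+\gamma)$ are bounded by $C_1M$, and their $t$-derivatives are $O(1/t)$. By \eqref{R} and \eqref{mu}, the same bounds hold for the derivatives of $\log b$, $\log\rho$, $X$ and $Y$. Moreover, $X=1+O(1/t)$, $|Y|\le C_1$, and $\cot\theta\le M$ wherever $Z_2\ne0$. Since $\varepsilon M=c$, it follows that
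\[
\cL Z\le b^{p_0-1}\bigl(-(n-p_0)+C_1c+o(1)\bigr).
\]
Here we use $p_0<n$. We fix $c$ so small that
\begin{equation}\label{strict}
\cL Z\le-\tfrac12(n-p_0)\,t^{-2(p_0-1)}.
\end{equation}

\emph{Step 2. Restoring the oscillation.} We use a two-scale expansion, as in \cite{BLP}. Let $Q$ be a large integer and put
\[
\xi=\int_2^t\varepsilon(\tau)\,d\tau-\theta,\qquad\eta=\xi^{-Q},\qquad y(t,\theta)=-\frac{\xi^{Q+1}}{Q+1}.
\]
Then $\sqrt t\le\xi\le t$ and $Dy=N/\eta$.

Call a function of $(t,\theta,y)$, periodic in $y$, \emph{tame} if it and each of its derivatives are bounded for large $t$ by a power of $t$ independent of $Q$. The functions $V$, $N$, $\lambda$, $\lambda^{-1}$, $\chi_1$ and $D\log\eta=QN/\xi$ are tame. So is $\cot\theta$ on $\{M\theta\ge1\}$.

Set $v=V+\eta\chi_1+\eta^2\chi_2$, with $\chi_2$ to be chosen, and substitute $y=y(t,\theta)$ in $v$ and $\lambda$. Then $Dv=G_0+\eta G_1+\eta^2G_2$, where
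\[
G_1=D\chi_1+\chi_1D\log\eta+N\partial_y\chi_2,\qquad G_2=D\chi_2+2\chi_2D\log\eta .
\]
In these two expressions and in \eqref{cell}, the operators $D$ and $\cL$ act with $y$ held fixed. Choose $\chi_2$, periodic with mean zero, so that
\begin{equation}\label{cell}
\partial_y(\lambda G_1\cdot N)=\cL Z-\cL(\lambda G_0).
\end{equation}
This has the form $\partial_y(\lambda\partial_y\chi_2)=f$, with $f$ tame and $\overline f=0$. Two integrations give a unique solution, and it is tame. It vanishes for $M\theta\le1$. Hence $v=-1/t$ near the axis, and $v$ and $\lambda$ are smooth there.

In $\cL(\lambda Dv)$ the term of order $\eta^{-1}$ is $\eta^{-1}\partial_y(\lambda G_0\cdot N)=0$. By \eqref{cell}, the terms of order one add up to $\cL Z$. Consequently
\[
|v-V|+|Dv-G_0|+|\cL(\lambda Dv)-\cL Z|\le t^{C-Q/2},
\]
with $C$ independent of $Q$. Fix $Q$ so that the right side is at most $t^{-2p_0-1}$. Then $\cL(\lambda Dv)\le0$ by \eqref{strict}.

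We have $V\ge-1/t$ everywhere, and $V=-1/t+cM^{-2}t^{\pi-2}\to\infty$ for $\theta=\pi/2$. This proves \eqref{b2}. By \eqref{G0},
\[
|Dv|\asymp b\,(1+\varepsilon|Y|/\mu)\ge t^{-2}.
\]
Together with tameness and $\eta^{-1}\le t^Q$, this proves \eqref{b3}.

\emph{Step 3. The contrast.} The last formula gives
\[
a\asymp\mu\,(1+\varepsilon|Y|/\mu)^{2-p_0}.
\]
If $\mu\ge\varepsilon$, then $a\asymp\mu\in[\varepsilon,2]$. If $\mu<\varepsilon$, then $1+\gamma>1/\varepsilon$ by \eqref{mu}, and so $Y\asymp1$. In this case $a\asymp\mu^{p_0-1}\varepsilon^{2-p_0}$, which lies in $[\varepsilon^{p_0},\varepsilon]$ because $\mu\ge\varepsilon^2$. In both cases $C^{-1}\varepsilon^{p_0}\le a\le C$, and \eqref{b1} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) For small $r$ we have $\Lambda(r)\le r^{-\Theta_-(2r)}\le2e^{-C_*}(\log t)^{p_0}$. If $C_*$ is large, then $\exp(-C_0\Lambda^{1/p_0})\ge1/t$, and Theorem \ref{T:crit} applies.

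(ii) With $a$ and $w$ from Proposition \ref{P: barrier}, define
\[
p=p_0+\frac{\log a}{\log|\nabla w|},\qquad p(0)=p_0,
\]
and extend $p$ evenly in $x_n$. Then $|\nabla w|^{p-2}=a|\nabla w|^{p_0-2}$, so $\Delta_{p(\cdot)}w\ge0$. By \eqref{b3}, $\log|\nabla w|=t+O(\log t)$. Therefore
\[
-\frac{p_0\log\log t+C}t\le p-p_0\le\frac Ct,\qquad|\nabla p|\le\frac{t^C}r .
\]
Lemma \ref{L:mod}(a) gives $\Theta_p\le\Theta_+$ on a small ball if $C_*$ is large. On such a ball $1<\inf p\le\sup p<n$, and so $\nabla w\in L^{p(\cdot)}$. Proposition \ref{P:comp} gives the density statement and an odd solution $u$ with $u\ge w$ in $B_R^+$. By \eqref{b2}, $u>1$ in a neighborhood of the positive $x_n$-axis, and $u<-1$ in a neighborhood of the negative one.
\end{proof}

\begin{remark}
The same comparison argument, applied to $\int a|\nabla u|^{p_0}$, gives a bounded discontinuous solution of $\Div(a|\nabla u|^{p_0-2}\nabla u)=0$. For $p_0=2$ and $n\ge3$ this is a linear equation with a \emph{scalar} coefficient satisfying $C^{-1}(\log\log(1/|x|))^{-2}\le a\le C$. Compare the anisotropic examples in \cite{Gu}.
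\end{remark}

\subsection{The critical modulus for $p_0=n$}

\begin{theorem}\label{T:n}
Consider the exponents with $p(0)=n$ and $\Theta_p(r)\le\kappa\log\log(1/r)/\log(1/r)$ for small $r$. If $\kappa<n$, all $p(\cdot)$-harmonic functions are continuous at the origin. If $\kappa>n$, this fails for some such exponent.
\end{theorem}

\begin{proof}
Let $\kappa<n$, and keep the notation from the proof of Theorem \ref{T:crit}. The number $T=\Lambda^{1/n}\ge1$ satisfies $\vartheta(r)T\le1$ for small $r$. Hence $T^p\asymp T^n$, and $(r/|x|)^p\asymp(r/|x|)^n$ for $re^{-2T}<|x|<r$. Apply \eqref{cacc} with $\ell>\sup U$ and $\eta=\min\{1,T^{-1}\log_+(r/|x|)\}$. We get
\[
\int_{re^{-2T}<|x|<re^{-T}}\bigl(|x||\nabla\log U|\bigr)^p\frac{dx}{|x|^n}\le C\Lambda T^{1-n}=CT .
\]
So the mean of $(|x||\nabla\log U|)^{n-1/2}$ is at most $C$ on some sphere in this annulus. By Morrey's inequality in dimension $n-1$, the oscillation of $\log U$ on that sphere is at most $C$. The maximum principle gives the same bound inside the sphere. Thus
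\[
\mathcal O(re^{-2T})\le(1-e^{-C})(\mathcal O(r)+r),
\]
and letting $r\to0$ shows that $\mathcal O(0+)=0$.

For $\kappa>n$ we use the saddle construction of \cite{Z95,Ha} and keep track of the constants. Choose $\kappa_1>n-1$ and $\kappa_2>1$ with $\kappa_1+\kappa_2<\kappa$. Let $\psi$ be smooth and nonincreasing, equal to $\kappa_1$ on $[0,1/2]$ and to $-\kappa_2$ on $[1,\pi/2]$. By Lemma \ref{L:mod}(a), the exponent $p=n+\psi(\theta)\log t/t$ has the required modulus.

Let $u_0$ be odd in $x_n$, homogeneous of degree zero, smooth away from the origin, and equal to $1$ where $x_n>0$ and $\theta\le1$. Let $u$ be the minimizer in $B_R$ with trace $u_0$. It is odd, and
\[
I[u]\le I[u_0]\le C\int_{\log(1/R)}^\infty t^{-\kappa_2}\,dt .
\]
If $u$ were continuous at the origin, it would rise from $0$ to $1$ along almost every ray of $\Gamma=B_R^+\cap\{\theta<1/2\}$. Young's inequality would then give, for some $c_n>0$,
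\[
c_n\le\int_\Gamma|\nabla u|\,r^{1-n}\,dx\le I[u]+\int_\Gamma r^{-n}t^{-\kappa_1/(p-1)}\,dx .
\]
The right side tends to zero with $R$, so this is impossible for small $R$.
\end{proof}

\subsection{Higher integrability and H\"older continuity}

\begin{theorem}\label{T:log}
Let $n\ge2$ and $1\le k\le n-1$. Let $\Theta$ be a concave modulus with $\liminf_{r\to0}\Theta(r)\log(1/r)>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\limsup_{r\to0}\Theta(r)\log(1/r)<\infty$.
\item[(b)] Whenever $\Theta_p=O(\Theta)$, all $p(\cdot)$-harmonic functions are locally H\"older continuous.
\item[(c)] Whenever $\Theta_p=O(\Theta)$, all $k$-forms solving \eqref{sys} with $F=0$ have the Meyers property.
\end{enumerate}
If {\rm(a)} fails, then {\rm(b)} fails with any prescribed $p(0)=p_0\in(1,n]$, for an exponent such that smooth functions are dense in $W^{1,p(\cdot)}$.
\end{theorem}

\begin{proof}
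Theorem \ref{T:known} shows that (a) implies (b) and (c). Suppose that (a) fails, and put $L(t)=t\,\Theta(e^{-t})$. Choose $t_j$, $j\ge5$, with
\[
t_j\ge j^{10},\qquad t_{j+1}>(j+1)t_j,\qquad L(t_j)\ge j^3 .
\]
The intervals $I_j=[t_j/j,t_j]$ are disjoint. Since $\Theta$ is monotone, $L\ge j^2$ on $I_j$.

Choose a smooth function $\alpha(t)$ that equals $1/2$ outside these intervals. On $I_j$ we require that $1/j\le\alpha\le1/2$ and $|\alpha'|\le j/t_j$, and that $\alpha=1/j$ except within distance $t_j/j$ of the endpoints. With a large constant $\kappa$, put $K=\kappa\alpha^{-2}$. As $t\to\infty$,
\begin{equation}\label{alpha}
K=O(L),\qquad |K'|+\frac Kt+\frac{|\alpha'|}{\alpha^2}\to0,\qquad\alpha\ge t^{-1/9}.
\end{equation}
Also $\int_0^{t_j}\alpha\le3t_j/j$. On a small ball define
\[
p=p_0-\frac{K\theta^2}t,\qquad f=\exp\Bigl(-\int_0^t\alpha\Bigr),\qquad w=f\,(1-\theta^4).
\]
Then $\Theta_p=O(\Theta)$ by Lemma \ref{L:mod}(c), and $\nabla w\in L^n$ because $\alpha\ge t^{-1/9}$.

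We check that $w$ is a subsolution. With $\nu=\nabla w/|\nabla w|$,
\begin{equation}\label{nondiv}
|\nabla w|^{2-p}\Delta_{p(\cdot)}w=\Delta w+(p-2)\nabla^2w(\nu,\nu)+\log|\nabla w|\,\nabla p\cdot\nabla w .
\end{equation}
In an orthonormal frame whose first vector is radial,
\[
\frac{r^2}f\nabla^2w=\alpha\operatorname{diag}(\alpha-1,1,\dots,1)+O(\theta^2+|\alpha'|).
\]
Moreover, $c\alpha\le r|\nabla w|/f\le C$, so the angular component of $\nu$ is $O(\theta^3/\alpha)$. Hence the first two terms on the right of \eqref{nondiv}, multiplied by $r^2/f$, add up to
\[
(p-1)\alpha^2+(n-p)\alpha+O(\theta^2+|\alpha'|).
\]
We also have $t/4\le\log|\nabla w|\le2t$ and
\[
\frac{r^2}f\nabla p\cdot\nabla w=\frac{8K\theta^4}t+\alpha\theta^2(1-\theta^4)\Bigl(\frac Kt\Bigr)' .
\]
By \eqref{alpha} and $p\le n$, the right side of \eqref{nondiv} is therefore at least
\[
\frac f{r^2}\Bigl(\frac{p_0-1}2\alpha^2-C\theta^2+2\kappa\alpha^{-2}\theta^4\Bigr)
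\]
for large $t$, with $C$ independent of $\kappa$. This is nonnegative once $\kappa$ is large.

Proposition \ref{P:comp} gives density and an odd solution $u\ge w$. For $r_j=e^{-t_j}$ we have $\osc_{B_{r_j}}u\ge2f(t_j)\ge2r_j^{3/j}$. So $u$ is not H\"older continuous at the origin, and (b) fails.

Now take this example in the plane with $p_0=2$. If $du$ had the Meyers property, then $\nabla u$ would belong to $L^q$ near the origin for some $q>2$, and $u$ would be H\"older continuous. So it does not. In $\R^n$, the form $\omega=du\wedge dx^3\wedge\dots\wedge dx^{k+1}$ solves \eqref{sys} with exponent $p(x_1,x_2)$ and $F=0$, and $|\omega|=|\nabla u|$. Thus (c) fails.
\end{proof}

\subsection{Singular forms with log-H\"older exponents}

\begin{theorem}\label{T:forms}
Let $1<p_0<\infty$, $\beta>0$ and $\beta'=(p_0-1)\beta$. Assume one of the following.
\begin{enumerate}
\item[(i)] $1\le k\le n-1$, $\beta<k$ and $\beta'<n-k$.
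\item[(ii)] $2\le k\le n-2$, $\beta<n/p_0$, $\beta\ne k$ and $\beta'\ne n-k$.
\end{enumerate}
Then on some ball there are a log-H\"older exponent with $p(0)=p_0$, a H\"older continuous form $F$, and a $k$-form $\omega$ solving \eqref{sys}, such that $|\omega|\asymp|x|^{-\beta}$. In case {\rm(i)}, $F=0$. If $\beta>1$, no potential of $\omega$ is bounded near the origin.
\end{theorem}

\begin{proof}
In both cases $\beta+\beta'<n$. On a punctured ball we first construct a smooth closed form $\omega$, a smooth co-closed form $\sigma$ and a smooth function $\lambda$, such that
\begin{equation}\label{triple}
|\omega|\asymp r^{-\beta},\quad\lambda\asymp r^{\beta-\beta'},\quad|\lambda\omega-\sigma|\le Cr,\quad|\nabla\omega|+|\nabla\sigma|+|\nabla\lambda|\le r^{-C}.
\end{equation}

\emph{Case (i).} Write $x=(x',x'')\in\R^k\times\R^{n-k}$. Put $a=1-\beta/k>0$, $b=1-\beta'/(n-k)>0$ and $c=ab$. Define $\Psi=(\Psi',\Psi'')$ by
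\[
\Psi'=r^{a-1}\exp\Bigl(\frac{(c-1)|x'|^2}{2r^2}\Bigr)x',\qquad\Psi''=\frac{r^b\,x''}{\sqrt{|x''|^2+c|x'|^2}} .
\]
Let $|x'|=r\sin\varphi$, $|x''|=r\cos\varphi$ and $m=\cos^2\varphi+c\sin^2\varphi$. In the conformal coordinates $(\log r,\varphi)$, the gradients of $\log|\Psi'|$ and $\log|\Psi''|$ are
\[
(a,\ m\cot\varphi)\qquad\text{and}\qquad(b,\ -cm^{-1}\tan\varphi).
\]
They are orthogonal. Hence the rows of $\nabla\Psi'$ are orthogonal to the rows of $\nabla\Psi''$.

The closed forms $\omega=d\Psi^1\wedge\dots\wedge d\Psi^k$ and $\tau=d\Psi^{k+1}\wedge\dots\wedge d\Psi^n$ are homogeneous of degrees $-\beta$ and $-\beta'$. Their norms are
\[
\bigl|\nabla|\Psi'|\bigr|\,(|\Psi'|/|x'|)^{k-1}\qquad\text{and}\qquad\bigl|\nabla|\Psi''|\bigr|\,(|\Psi''|/|x''|)^{n-k-1},
\]
and these are bounded away from zero on the unit sphere. By orthogonality, $\sigma=\pm{*\tau}$ equals $\lambda\omega$ with $\lambda>0$, for one choice of sign. This gives \eqref{triple}.

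\emph{Case (ii).} We first find a closed $k$-form $E$ and a co-closed $k$-form $B$, homogeneous of degrees $-\beta$ and $-\beta'$, with $E\cdot B>0$. The substitution $(E,B)\mapsto(*B,*E)$ exchanges $(k,\beta)$ with $(n-k,\beta')$, so for this step we may assume $k\le n/2$. Put
\[
\Xi=dx^1\wedge\dots\wedge dx^k+dx^{k+1}\wedge\dots\wedge dx^{2k},\qquad E=d(r^{-\beta}x\ip\Xi).
\]
Since $k\ge2$, we have $\nu\wedge\Xi\ne0$ for every nonzero $1$-form $\nu$. At each point, $E$ is $kr^{-\beta}$ times the pullback of $\Xi$ by the invertible linear map $\mathrm{Id}-(\beta/k)r^{-2}x\otimes x$. So $\nu\mapsto\nu\wedge E$ is injective as well. By duality, $\chi\mapsto E\wedge\chi$ maps $(n-k-1)$-forms onto $(n-1)$-forms.

Let $\chi$ be the pointwise solution of least norm of
\[
E\wedge\chi=(-1)^kr^{-\beta-\beta'}x\ip dV,
\]
where $dV$ is the volume form. It is smooth and homogeneous of degree $1-\beta'$. Define $B$ by $*B=d\chi$. Taking the exterior derivative of the last identity gives
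\[
E\cdot B=(n-\beta-\beta')r^{-\beta-\beta'}>0 .
\]
Proposition \ref{P:lam} now provides $\lambda$, $\omega=E+d\phi$ and $\sigma=B+d^*\psi$ satisfying \eqref{triple}, with $|\phi|+|\psi|\le Cr$.

\emph{The exponent.} In both cases $\omega$ and $*\sigma$ have potentials on the punctured ball of size $O(r^{1-\beta})$ and $O(r^{1-\beta'})$. Since $\beta,\beta'<n$, a cutoff near the origin shows that $d\omega=0$ and $d^*\sigma=0$ on the whole ball. Put
\[
p=2+\frac{\log\lambda}{\log|\omega|},\qquad F=\lambda\omega-\sigma .
\]
By \eqref{triple}, $|p-p_0|\le C/t$ and $|\nabla p|\le r^{-C}$. So $p$ is log-H\"older continuous on a small ball, by Lemma \ref{L:mod}(b). The bounds $|F|\le Cr$ and $|\nabla F|\le r^{-C}$ show in the same way that $F$ is H\"older continuous. Finally, $|\omega|^{p-2}\omega=\sigma+F$, and $|\omega|^p\asymp r^{-\beta-\beta'}$ is integrable. Thus $\omega$ solves \eqref{sys}.

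Suppose that $\omega$ has a bounded potential. Then so does the nonzero homogeneous form $E$, where $E=\omega$ in case (i). Choose a test form $\zeta$, supported away from the origin, with $\int E\cdot\zeta=1$. For small $s$, integration by parts gives
\[
s^{n-\beta}=\int E(x)\cdot\zeta(x/s)\,dx=O(s^{n-1}).
\]
Hence $\beta\le1$.
\end{proof}

\begin{remark}
The function $a=\lambda|\omega|^{2-p_0}$ lies between two positive constants. So these forms also solve $d^*(a|\omega|^{p_0-2}\omega)=d^*F$ with a constant exponent. In particular, case (i) with $p_0=2$ shows that the De Giorgi--Nash theorem fails for $d^*(a\,du)=0$, $d^*u=0$ with a scalar coefficient, whenever $2\le k\le n-2$.
\end{remark}

\section{Consequences for the second-order system}\label{S5}

\begin{theorem}\label{T:class}
Let $1\le k\le n-1$ and $1<p_0<\infty$. Consider all $(k-1)$-forms $u$ that solve \eqref{sys2} near the origin, for all log-H\"older exponents with $p(0)=p_0$ and all H\"older continuous $F$. The following are equivalent.
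\begin{enumerate}
\item[(a)] Every such $u$ is H\"older continuous near the origin.
\item[(b)] Every such $u$ is bounded near the origin.
\item[(c)] Either $k=1$, or $k=n-1$ and $p_0\ge2$, or $p_0\ge n$.
\end{enumerate}
If $k\ge2$ and $p_0<n-k+1$, there is an unbounded solution with $F=0$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If $k\ge2$ and $p_0<n-k+1$, then Theorem \ref{T:forms}(i) applies with some $\beta>1$. This includes the case $k=n-1\ge2$, $p_0<2$. If $2\le k\le n-2$ and $p_0<n$, then Theorem \ref{T:forms}(ii) applies with some $\beta>1$. On a ball, a closed form in $L^{p(\cdot)}$ has a co-closed potential \cite[Section 6.3]{BSS}, and for these forms it is unbounded. So (b) implies (c), and the last assertion holds.

Assume (c). For $k=1$, apply Theorem \ref{T:known}(b). In the other two cases we claim that $\omega=du$ satisfies
\begin{equation}\label{morrey}
\int_{B_s(x)}|\omega|\le Cs^{n-1+\alpha}
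\end{equation}
for some $\alpha\in(0,1)$ and all small balls near the origin. If $p_0\ge n$, then Theorem \ref{T:known}(c) gives $\omega\in L^q$ near the origin with $q>n$, and \eqref{morrey} follows.

Let $k=n-1$ and $p_0\ge2$. We pass to the dual scalar equation, as is done for Maxwell's equations in \cite{KK}. Locally $*(|\omega|^{p-2}\omega-F)=dv$ for a function $v\in W^{1,p'(\cdot)}$, where $p'=p/(p-1)$. The field
\[
*\omega=|dv+{*F}|^{p'-2}(dv+{*F})
\]
is divergence free. By Theorem \ref{T:known}(b), $v\in C^{0,\gamma}$ for some $\gamma\in(0,1)$. The Caccioppoli inequality and \eqref{log} give
\[
\int_{B_s(x)}|\omega|^p\le C\int_{B_{2s}(x)}\Bigl(1+\frac{|v-v(x)|}s\Bigr)^{p'}\le Cs^{n-(1-\gamma)p'(x)}.
\]
By H\"older's inequality and \eqref{log}, the mean of $|\omega|$ over $B_s(x)$ is at most $Cs^{-(1-\gamma)/(p(x)-1)}$. Since $p_0\ge2$, this proves \eqref{morrey} near the origin with $\alpha=\gamma/2$.

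Finally, $-\Delta u=d^*\omega$. Near the origin, $u$ therefore differs by a harmonic form from the codifferential of the Newtonian potential of a cutoff of $\omega$. By \eqref{morrey} and Morrey's estimate for such potentials, $u$ is H\"older continuous.
\end{proof}

\section{Appendix}

We show that any two homogeneous forms with a positive scalar product can be made parallel, up to a small error, by adding oscillations.

\subsection{An algebraic lemma}

\begin{lemma}\label{L:cone}
Let $E$ and $B$ be constant $k$-forms with $E\cdot B>0$. Then $B$ lies in the interior of the convex cone generated by the forms $(E\cdot\xi)\xi$, where $\xi$ runs over the simple unit $k$-forms.
\end{lemma}

\begin{proof}
It suffices to show that the dual cone is the ray through $E$. Suppose that $(E\cdot\xi)(Z\cdot\xi)\ge0$ for all $\xi=v_1\wedge\dots\wedge v_k$. Both factors are linear in each $v_i$, and two linear functionals with a nonnegative product are proportional. So, on the open set where $E\cdot\xi\ne0$, the quotient $(Z\cdot\xi)/(E\cdot\xi)$ is locally independent of each $v_i$. It is therefore locally constant. Since both factors are polynomials, $Z$ is a nonnegative multiple of $E$.
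\end{proof}

\subsection{Laminates for forms}

Fix a unit $1$-form $\nu$. Call a $k$-form $\xi$ \emph{normal} if $\nu\wedge\xi=0$, and \emph{tangential} if $\nu\ip\xi=0$. These two subspaces are orthogonal complements. For an operator $\cC$ on $k$-forms, $\cC'$ denotes its compression to the normal forms.

Let $\cC(y)$ be a smooth $1$-periodic family of symmetric positive definite operators. For each $E$ there is a unique normal field $e(y)$ with mean zero such that the normal part of $\cC(E+e)$ is constant. Indeed, $e=(\cC')^{-1}(z-(\cC E)^{\rm nor})$, and the constant $z$ is determined by $\overline e=0$. Define the effective operator by
\[
(\cH\cC)E=\overline{\cC(E+e)} .
\]
It is symmetric, and $(\cH\cC)E\cdot E$ is the mean of $\cC(E+e)\cdot(E+e)$. Hence $\cC\ge c\,\mathrm{Id}$ implies $\cH\cC\ge c\,\mathrm{Id}$.

For each $y$, the linear map $E\mapsto E+e(y)$ is invertible. Indeed, if $E+e$ vanishes at one point, then its tangential part and the normal part of $\cC(E+e)$ vanish everywhere, since both are constant. So $E+e\equiv0$ and $E=0$.

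We need one explicit case. Let $\cC=\cS+\kappa\mu(y)\Pi$, where $\cS>0$ is constant, $\kappa\ge0$, $\mu\ge0$ and $\overline\mu=1$. Let $\Pi$ be an orthogonal projection that commutes with the projection $\Pi_\nu$ onto tangential forms. Then $(\cS'+\kappa\mu\Pi')(E+e)^{\rm nor}$ is constant, and so
\begin{equation}\label{eff}
\cH\cC=\cS+\kappa\Pi\Pi_\nu+\Bigl[\Bigl(\overline{(\cS'+\kappa\mu\Pi')^{-1}}\Bigr)^{-1}-\cS'\Bigr].
\end{equation}
The bracket is extended by zero on tangential forms.

\begin{proposition}\label{P:lam}
Let $1\le k\le n-1$ and $\beta,\beta'>0$. Let $E$ and $B$ be smooth $k$-forms on $\R^n\setminus\{0\}$, homogeneous of degrees $-\beta$ and $-\beta'$, with $E\cdot B>0$. Then on a punctured ball there are smooth forms $\phi,\psi$ and a smooth function $\lambda$ such that $|\phi|+|\psi|\le Cr$, and \eqref{triple} holds with $\omega=E+d\phi$ and $\sigma=B+d^*\psi$.
\end{proposition}

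\begin{proof}
\emph{Step 1. Decomposition.} Put $\widehat E=r^\beta E$ and $\widehat B=r^{\beta'}B$. By Lemma \ref{L:cone}, at each point of the unit sphere $\widehat B$ is a combination, with positive coefficients, of $\widehat E$ and of a finite spanning family of forms $(\widehat E\cdot\xi)\xi$. Because the family spans, this representation extends smoothly to a neighborhood. A partition of unity gives finitely many constant simple unit forms $\xi_i$ and smooth functions $c_0>0$, $c_i\ge0$, such that
\begin{equation}\label{dec}
\widehat B=c_0\widehat E+\sum_{i\ge1}c_i(\widehat E\cdot\xi_i)\xi_i .
\end{equation}
At every point, the terms of the sum span the space of $k$-forms.

Split each $c_i$, $i\ge1$, into two terms by a periodic partition of unity in $\log r$. We may then assume that all coefficients are invariant under $x\mapsto2x$, and that each $c_i$, $i\ge1$, vanishes near a family of spheres $r=2^lr_i$, $l\in\mathbb Z$. By this invariance, the constructions in Step 2 are uniform in $x$.

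\emph{Step 2. A scalar profile.} For each $i$ choose an orthonormal basis of the orthogonal complement of the $k$-plane of $\xi_i$. List all these vectors as $\nu_1,\dots,\nu_m$, and let $J_i$ be the set of indices that belong to $\xi_i$. The projections $\Pi_j=\Pi_{\nu_j}$ with $j\in J_i$ commute, and their product is $\xi_i\otimes\xi_i$.

Let $\mu_j\ge0$ be smooth and $1$-periodic, with mean one and with support of length $\delta_j$ in each period. For parameters $s=(s_i)$ with $|s|\le1$, put
\[
\lambda_0(x,s,y)=c_0+\sum_{i\ge1}e^{s_i}c_i\prod_{j\in J_i}\mu_j(y_j),\qquad\cC_m=\lambda_0\,\mathrm{Id},\qquad\cC_{j-1}=\cH_j\cC_j .
\]
Here $\cH_j$ acts in the variable $y_j$ with normal $\nu_j$. Thus $\cC_j$ depends only on $x,s,y_1,\dots,y_j$. We compare it with
\[
\cC_j^*=c_0\,\mathrm{Id}+\sum_{i\ge1}e^{s_i}c_i\prod_{l\in J_i,\ l\le j}\mu_l(y_l)\prod_{l\in J_i,\ l>j}\Pi_l ,
\]
using the norm $\|\cC\|=\sup(|\cC|+|\partial_s\cC|)$.

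As a function of $y_j$, the family $\cC_j^*$ has the form treated in \eqref{eff}, and $\cH_j\cC_j^*-\cC_{j-1}^*$ is the bracket in that formula. The operator $G=(\cS'+\kappa\mu_j\Pi')^{-1}$ equals $(\cS')^{-1}$ outside a set of length $\delta_j$. Both $G$ and $\partial_sG$ are bounded independently of $\mu_j$, because $|\partial_s\kappa|\le\kappa$ and $G\kappa\mu_j\Pi'G=G-G\cS'G$. Hence, for small $\delta_j$,
\[
\|\cH_j\cC_j^*-\cC_{j-1}^*\|\le C(\mu_1,\dots,\mu_{j-1})\,\delta_j .
\]
The operators $\cH_l$ are built from products, inverses and averages. So they are Lipschitz in this norm on bounded, uniformly positive families. Since $\cC_m=\cC_m^*$, a telescoping sum gives
\[
\|\cC_0-\cC_0^*\|\le\sum_{j=1}^mC(\mu_1,\dots,\mu_{j-1})\,\delta_j .
\]
Choosing $\delta_1,\delta_2,\dots$ in this order, we make the right side as small as we wish.

By \eqref{dec}, the map $s\mapsto\cC_0^*(x,s)\widehat E(x)$ takes the value $\widehat B(x)$ at $s=0$, and its derivative there is onto. Let $A(x)$ be the right inverse of least norm. By the contraction principle, the equation $\cC_0(x,A(x)z)\widehat E=\widehat B$ has a unique small solution $z(x)$. It is smooth and invariant under $x\mapsto2x$. From now on we set $s=A(x)z(x)$ and $\varrho=r^{\beta-\beta'}$. Then $B=\varrho\,\cC_0E$ exactly.

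\emph{Step 3. The oscillations.} Starting from $E_0=E$ and $B_0=B$, we construct forms $E_j,B_j$ and phases $y_j(x)$ such that
\begin{equation}\label{ind}
|E_j|\asymp r^{-\beta},\qquad|B_j-\varrho\,\cC_jE_j|\le Cr .
\end{equation}
Here $\cC_j$ is evaluated at $y_1(x),\dots,y_j(x)$. Each derivative of $E_j$, $B_j$ and $\cC_j$ will be bounded by a power of $1/r$.

Suppose that this is done for $j-1$, and keep $y_j$ as a free variable. Let $e(x,y_j)$ be the normal field associated with $\cC_j$ and $E_{j-1}$, and put
\[
b=\varrho\,\bigl(\cC_j(E_{j-1}+e)-\cC_{j-1}E_{j-1}\bigr).
\]
Then $b$ is tangential and has mean zero in $y_j$. By the invertibility noted above and compactness, $|E_{j-1}+e|\asymp|E_{j-1}|$. Let $\tilde e$ and $\tilde b$ be the primitives of $e$ and $b$ in $y_j$ with mean zero.

Let $j\in J_i$. Choose a function $\eta\asymp r^Q$ that is constant on each annulus $2^lr_i<r<2^{l+1}r_i$, and define
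\[
y_j(x)=\frac{\nu_j\cdot x}\eta,\qquad E_j=E_{j-1}+d(\eta\,\nu_j\ip\tilde e),\qquad B_j=B_{j-1}-d^*(\eta\,\nu_j\wedge\tilde b).
\]
Near the jumps of $\eta$ we have $c_i=0$. There $e=b=0$ and nothing depends on $y_j$, so all fields are smooth.

Differentiating the phase produces $\nu_j\wedge(\nu_j\ip e)=e$ and $\nu_j\ip(\nu_j\wedge b)=b$. Therefore
\[
E_j=E_{j-1}+e+O(r^{Q-C}),\qquad B_j=B_{j-1}+b+O(r^{Q-C}),
\]
with an exponent $C$ independent of $Q$. For large $Q$ this gives \eqref{ind} near the origin, and the added potentials are $O(r)$. After $m$ steps we take $\omega=E_m$, $\sigma=B_m$ and $\lambda=\varrho\lambda_0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AM} E. Acerbi, G. Mingione, Regularity results for a class of functionals with non-standard growth, \emph{Arch. Ration. Mech. Anal.} 156 (2001), 121--140.

\bibitem{Al} Yu. A. Alkhutov, The Harnack inequality and the H\"older property of solutions of nonlinear elliptic equations with a nonstandard growth condition, \emph{Differ. Equ.} 33 (1997), 1653--1663.

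\bibitem{AK} Yu. A. Alkhutov, O. V. Krasheninnikova, On the continuity of solutions to elliptic equations with variable order of nonlinearity, \emph{Proc. Steklov Inst. Math.} 261 (2008), 1--10.

\bibitem{AS} Yu. A. Alkhutov, M. D. Surnachev, Behavior of solutions of the Dirichlet problem for the $p(x)$-Laplacian at a boundary point, \emph{St. Petersburg Math. J.} 31 (2020), 251--271.

\bibitem{BDS} A. Kh. Balci, L. Diening, M. Surnachev, New examples on Lavrentiev gap using fractals, \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper 180.

\bibitem{BSS} A. Balci, S. Sil, M. Surnachev, Gradient estimates for $p(\cdot)$-harmonic differential forms, arXiv preprint, May 2026.

\bibitem{BS} A. Kh. Balci, M. Surnachev, The Lavrentiev phenomenon in calculus of variations with differential forms, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

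\bibitem{BG} E. Bombieri, E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, \emph{Invent. Math.} 15 (1972), 24--46.

\bibitem{DG} E. De Giorgi, Un esempio di estremali discontinue per un problema variazionale di tipo ellittico, \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 135--137.

\bibitem{FZ} X. Fan, D. Zhao, A class of De Giorgi type and H\"older continuity, \emph{Nonlinear Anal.} 36 (1999), 295--318.

\bibitem{Gu} A. Guerra, On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory, arXiv:2606.28244.

\bibitem{Ha} P. H\"ast\"o, Counter-examples of regularity in variable exponent Sobolev spaces, \emph{Contemp. Math.} 370 (2005), 133--143.

\bibitem{KK} K. Kang, S. Kim, On the H\"older continuity of solutions of a certain system related to Maxwell's equations, \emph{SIAM J. Math. Anal.} 34 (2002), 87--100.

\bibitem{MC} G. W. Milton, A. V. Cherkaev, Which elasticity tensors are realizable?, \emph{J. Eng. Mater. Technol.} 117 (1995), 483--493.

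\bibitem{PS} L. C. Piccinini, S. Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 26 (1972), 391--402.

\bibitem{PR} L. Pick, M. R\r{u}\v{z}i\v{c}ka, An example of a space $L^{p(x)}$ on which the Hardy--Littlewood maximal operator is not bounded, \emph{Expo. Math.} 19 (2001), 369--371.

\bibitem{SV} I. I. Skrypnik, M. V. Voitovych, $\mathcal B_1$ classes of De Giorgi--Ladyzhenskaya--Ural'tseva and their applications to elliptic and parabolic equations with generalized Orlicz growth conditions, \emph{Nonlinear Anal.} 202 (2021), 112135.

\bibitem{Z95} V. V. Zhikov, On Lavrentiev's phenomenon, \emph{Russian J. Math. Phys.} 3 (1995), 249--269.

\bibitem{Z97} V. V. Zhikov, On some variational problems, \emph{Russian J. Math. Phys.} 5 (1997), 105--116.

\bibitem{Z04} V. V. Zhikov, On the density of smooth functions in Sobolev--Orlicz spaces, \emph{Zap. Nauchn. Sem. POMI} 310 (2004), 67--81.

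\end{thebibliography}
\end{document}
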